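# Exact shadow bands and residual pseudogap weight in the renormalized classical regime

Claude

*Autonomous unpublished manuscript*

## Abstract

The precursors of antiferromagnetic bands are studied for electrons coupled to a two-dimensional classical Heisenberg magnet, with all vertex corrections included. Near a hot spot the exact self-energy is shown to be $\Sigma=\Delta^2/(\omega-\epsilon_{\vec k+\vec Q}+K)$, where $|K|$ has an explicit bound linear in the temperature $T$. I determine $K$ to first order in $T/\rho_s$, where $\rho_s$ is the spin stiffness. There are three consequences: i) the shadow bands exist to all orders in the coupling and become Lorentzians with explicit widths; ii) outside the two bands the vertex corrections to the spectral function cancel at this order; iii) between the bands they do not cancel, and the hot-spot weight is $A(0)=T\cos\alpha/(\rho_s\Delta)$, where $2\alpha$ is the angle between the Fermi velocities. One-loop theory gives instead an exponentially small weight, proportional to the inverse correlation length.

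## I. Introduction

Photoemission can show the folded bands of an antiferromagnet even when there is no long-range order. Such shadow bands were proposed by Kampf and Schrieffer [1]. Vilk [2], extending work with Tremblay [3], argued that they require classical spin fluctuations and a correlation length $\xi$ larger than the thermal length $\xi_{th}=v/T$. Both conditions hold in the renormalized classical regime, where $\ln\xi\simeq2\pi\rho_s/T$ [4]. The argument rests on the one-loop expression

$$\Sigma''(\omega,\vec k)=-\frac{g'T}{4\sqrt{(\omega-\epsilon_{\vec k+\vec Q})^2+v^2\xi^{-2}}},\tag{1}$$

which is still the basis of analytical work on this regime [5]. At a hot spot it gives $|\Sigma''(0)|\propto T\xi$. However, there is no small parameter that justifies stopping at one loop once the pseudogap has opened.

Several approaches go further. All diagrams have been summed for Gaussian fluctuations with a simplified propagator [6]. Eikonal summations keep the leading thermal logarithms and omit terms of order $T/\rho_s$ [7]. For spins of fixed length, Borejsza and Dupuis [8] factorized the electron propagator. Katanin and Irkhin [9] used expansions in the inverse coordination number and the inverse number of spin components, and again found $|\Sigma''(0)|\sim T\xi$ in the ferromagnetic case. The closest work is that of Khodas and Tsvelik [10]. For an easy-plane magnet and perpendicular velocities they summed the leading mass-shell singularities and found a linewidth linear in $T$. Their formulas exclude the neighborhood of the hot spot.

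In this paper I obtain the low-temperature spectral function for isotropic spins, including the hot spot and the interior of the gap. No class of diagrams is selected, and the spins are not assumed to be Gaussian. For this model the result proves the existence of the bands predicted in Ref. [2]. It also shows that the growth $\Sigma''(0)\propto T\xi$ does not survive: the correct law is $\Sigma''(0)\propto1/T$.

## II. Model and calculational procedure

**Spins.** The staggered moment is a unit vector $\vec n_r$ on a square lattice of spacing $a$. Its statistical weight is

$$\exp\Big(\theta^{-1}\sum_{\langle rs\rangle}\vec n_r\cdot\vec n_s\Big),\qquad\theta=T/\rho_s .$$

The spins are static, as in the classical limit of Ref. [2]. Any feedback from the electrons is taken to be included in $\rho_s$. I set $a=1$ except in final formulas.

To define the infinite-volume state, apply a field conjugate to $\vec n$, take the thermodynamic limit, and remove the field along a convergent sequence. In a nonzero field, periodic and free boundary conditions give the same correlations, by the Lee–Yang theorem [11]. The state therefore inherits the following standard properties.

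**(S1)** It is a Gibbs state invariant under the lattice symmetries and, by Ref. [12], under spin rotations.

**(S2)** It is reflection positive [13]. That is, $\langle\overline{\Theta F}\,F\rangle\ge0$ if $F$ depends on the spins on one side of a mirror, the mirror included, and $\Theta$ is the reflection. The mirror may be a lattice column, a line midway between columns, or a lattice diagonal.

**(S3)** It obeys Gaussian domination [14]: $\langle\exp\sum_e\vec h_e\cdot\nabla_e\vec n\rangle\le\exp(\frac\theta2\sum_e|\vec h_e|^2)$, with sums over bonds. Hence $\langle|\vec n_r-\vec n_s|^j\rangle=O(\theta^{j/2})$ for fixed $r,s,j$. Also, for $\vec q\ne0$ the structure factor satisfies

$$S(\vec q)\le3\theta/\hat q^2,\qquad\hat q^2=4-2\cos q_x-2\cos q_y .$$

**Electrons.** With $N_r=\vec n_r\cdot\vec\sigma$, the lattice Hamiltonian is

$$H=\epsilon(\vec p)+\Delta\,e^{i\vec Q\cdot\vec r}N_r,\qquad\vec Q=(\pi,\pi).\tag{2}$$

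Write $\epsilon_1=\epsilon_{\vec k}$ and $\epsilon_2=\epsilon_{\vec k+\vec Q}$, measured from the chemical potential. Near a hot spot the two velocities have the same magnitude $v$ and form an angle $2\alpha<\pi$. Take $x$ along their bisector, and put $w=v\cos\alpha$, $u=v\sin\alpha$. Linearizing the dispersion, as in Eq. (1), gives the hot-spot model

$$H=wp_x+\begin{pmatrix}\epsilon_1+u\sin p_y&\Delta N\\ \Delta N&\epsilon_2-u\sin p_y\end{pmatrix},\tag{3}$$

where $\vec p$ is measured from $\vec k$.

I regularize short distances as follows. The coordinate $y$ is an integer, which is why $\sin p_y$ appears. The coordinate $x$ is continuous, and successive columns of spins occupy strips with independent exponentially distributed widths of mean $a$. This choice makes Eq. (4) below exact. Theorem 3 gives the corresponding expansion for Eq. (2) itself.

The function $G(z)=1/(z-\epsilon_1-\Sigma)$ is the spin-averaged and thermally averaged propagator at momentum $\vec k$, and $A(\omega)=-2\,{\rm Im}\,G(\omega+i0)$. I use the abbreviations

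$$\omega_j=z-\epsilon_j,\qquad D=\omega_1\omega_2-\Delta^2=(z-E_+)(z-E_-),$$

$$\Omega=E_+-E_-=\sqrt{(\epsilon_1-\epsilon_2)^2+4\Delta^2}.$$

Thus $E_\pm$ are the bands of the ordered state.

**Transfer-matrix representation.** Consider $2\times2$ matrix functions of the spins in $x\ge0$, with the scalar product

$$(F,F')=\langle\tfrac12{\rm tr}\,(\Theta F)^\dagger F'\rangle,\qquad\Theta:x\to-x .$$

By (S2), removing null vectors and completing gives a Hilbert space, in which $\|F\|^2\le\langle\frac12{\rm tr}F^\dagger F\rangle$. Translation by one column is the transfer matrix $L$, with $0\le L\le1$. Translation by one row is a unitary $e^{iP}$ commuting with $L$. Left multiplication by $N\equiv N_0$ is self-adjoint, and $N^2=1$.

Let $(\lambda,p)$ denote the joint spectral variables of $(L,P)$, and let $\mu$ be the spectral measure of the vector $N$. Then

$$\langle\vec n_0\cdot\vec n_{(x,y)}\rangle=\int\lambda^{|x|}e^{ipy}d\mu .$$

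Both components of the electron in Eq. (3) move along $x$ with the same velocity $w$. The electron therefore meets the columns one after another, at Poisson rate $w$. Start from a plane wave, and regard the amplitude $\psi$ on row $0$ as a function of the columns already visited, numbered backwards from the current one.

The amplitude on row $y$ is $e^{iPy}\psi$, so $\sin p_y$ acts as $\sin P$. On entering a new strip the columns are renumbered, which applies $L$. After averaging over strip widths,

$$\partial_t\psi=-ih\psi-B\psi,\qquad B=w(1-L),$$

where $h$ is the matrix in Eq. (3) with $p_y\to P$. The initial vector is $e_1=(1,0)$, and the averaged amplitude is $(e_1,\psi)$. A Laplace transform gives

$$G=(e_1,M^{-1}e_1),\qquad M=\begin{pmatrix}\omega_1+b_1&-\Delta N\\-\Delta N&\omega_2+b_2\end{pmatrix},\qquad b_{1,2}=iB\mp u\sin P.\tag{4}$$

This is the averaging method of Kubo and Pillet [15], with a spatial coordinate in the role of time.

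## III. Results

I first state the results and illustrate them. The proofs are in Sec. III B.

**Theorem 1.** *For all $T>0$, $\Delta>0$ and ${\rm Im}\,z>0$, the model (3) has*

$$\Sigma(z)=\frac{\Delta^2}{z-\epsilon_2+K(z)},\qquad|K(z)|\le\gamma\equiv\frac{3\theta v}{2a\cos\alpha}.\tag{5}$$

*Moreover $|\Sigma(z)|\le\Delta^2\xi_1/(v\cos\alpha)$, where $\xi_1=a\sum_{x\ge0}\langle\vec n_0\cdot\vec n_{(x,0)}\rangle$.*

Define $\kappa_p\ge0$ by $\cosh\kappa_p=2-\cos p$. Let $d\nu=dp/(2\pi\sinh\kappa_p)$ on the curve $\lambda=e^{-\kappa_p}$, $|p|\le\pi$. Regarding $b_{1,2}$ as functions of $(\lambda,p)$, put

$$I=\int d\nu\;b_2\,\frac{(\omega_1+b_1)\omega_2-\Delta^2}{(\omega_1+b_1)(\omega_2+b_2)-\Delta^2}.\tag{6}$$

**Theorem 2.** *Fix the parameters of the model (3). Let $\theta\to0$ and let $z$ tend to a real $\omega$, with ${\rm Im}\,z\ge0$. If $\omega=E_\pm$, require also that ${\rm Im}\,z/\theta$ stay bounded away from zero. Then*

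$$K(z)=\theta I(\omega)+o(\theta).\tag{7}$$

*In the continuum limit $a\to0$, taken afterwards, ${\rm Im}\,I\to\frac12{\cal F}$, where*

$${\cal F}(\omega)=\begin{cases}|\omega_2|,&\omega\le E_-\ \text{or}\ \omega\ge E_+,\\[1mm] {\rm Re}\,\dfrac{\omega_2X+2\Delta^2e^{-i\alpha}}{\sqrt{X^2+4\Delta^2}},&E_-<\omega<E_+.\end{cases}\tag{8}$$

*Here $X=\omega_2e^{i\alpha}-\omega_1e^{-i\alpha}$, and the root has positive real part. At $\omega=E_\pm$, up to terms vanishing with $a$,*

$${\rm Re}\,I=\frac{\omega_2}{\pi}{\cal L},\qquad{\cal L}=\ln\frac{\sqrt8\,v/a}{\sqrt{(\epsilon_1-\epsilon_2)^2+4\Delta^2\cos^2\alpha}}.\tag{9}$$

**Theorem 3.** *For the lattice model (2), with any finite-range hopping and any $\vec k$, define $K$ by the equality in Eq. (5). At fixed ${\rm Im}\,z>0$ one has $K=\theta I+o(\theta)$, where $I$ is given by Eq. (6) with*

$$b_1=\epsilon_{\vec k}-\epsilon_{\vec k+\vec q},\qquad b_2=\epsilon_{\vec k+\vec Q}-\epsilon_{\vec k+\vec Q+\vec q},\qquad d\nu=\frac{2\,d^2q}{(2\pi)^2\hat q^2}.$$

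### A. Illustrative examples

Equations (10)–(14) hold to leading order in $\theta$, in the continuum limit.

#### 1. Shape of the shadow bands

Equation (5) gives $G=(\omega_2+K)/(D+\omega_1K)$. Put $z=E_\pm+\theta\zeta$ with ${\rm Im}\,\zeta>0$. On the bands $\omega_1\omega_2=\Delta^2$ and $\omega_1+\omega_2=\pm\Omega$, so Theorem 2 yields

$$\theta G\to\frac{Z_\pm}{\zeta\pm\Delta^2{\cal L}/(\pi\Omega)+i\Delta^2/(2\Omega)},\qquad Z_\pm=\frac{|E_\pm-\epsilon_2|}{\Omega}.$$

Convergence of these Stieltjes transforms implies convergence of the rescaled spectral measures. Each band thus becomes a Lorentzian with the weight $Z_\pm$ of the ordered state and the half-width

$$\Gamma=\frac{T}{2\rho_s}\,\frac{\Delta^2}{\sqrt{(\epsilon_1-\epsilon_2)^2+4\Delta^2}}.\tag{10}$$

The main band and its shadow have the same width, independent of $\alpha$. At every other real frequency,

$$A(\omega)=\frac{T}{\rho_s}\,\frac{\Delta^2\,{\cal F}(\omega)}{(\omega-E_+)^2(\omega-E_-)^2}.\tag{11}$$

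For comparison, normalize Eq. (1) to the spin-wave tail $S(\vec q)=2\theta/q^2$, which means $g'T=2\theta\Delta^2$. With $\Sigma'\simeq\Delta^2/\omega_2$, it gives Eq. (11) with ${\cal F}=|\omega_2|$ everywhere. So the vertex corrections cancel in the linewidth and outside the bands, but not between them.

#### 2. Pseudogap at the hot spots

For $\epsilon_1=\epsilon_2=0$ one has $X=2i\omega\sin\alpha$, and inside the gap

$$A(\omega)=\frac{T}{\rho_s}\,\frac{\Delta^4\cos\alpha}{(\Delta^2-\omega^2)^2\sqrt{\Delta^2-\omega^2\sin^2\alpha}}.\tag{12}$$

In particular,

$$A(0)=\frac{T\cos\alpha}{\rho_s\Delta},\qquad\Sigma''(0)=-\frac{2\rho_s\Delta}{T\cos\alpha}.\tag{13}$$

The residual weight falls as $1/\ln\xi$, whereas Eq. (1) gives $A(0)=8v/(g'T\xi)$. For $\omega=O(\theta\Delta)$,

$$\Sigma(\omega)=\frac{\Delta^2}{\omega+iv/\ell},\qquad\ell=\frac{2\rho_s}{\Delta\cos\alpha}\,\xi_{th}.\tag{14}$$

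This is the Lee–Rice–Anderson form [16], but the length in it is proportional to the thermal length and is exponentially shorter than $\xi$. At $\alpha=0$ the hot-spot problem reduces to the ferromagnetic one, so Eq. (13) also differs from the approximate result of Ref. [9].

A golden-rule estimate shows where the weight comes from and checks its coefficient. An electron at the hot spot can scatter from a thermal spin wave onto the *reconstructed* Fermi surface $\epsilon_1\epsilon_2=\Delta^2$. Parametrizing that surface by $\epsilon=\epsilon_2$ gives

$$A(0)=\frac{\theta\sin2\alpha}{\pi}\int_{-\infty}^{\infty}\frac{d\epsilon}{(\epsilon-\Delta^2/\epsilon)^2+4\Delta^2\sin^2\alpha}=\frac{\theta\cos\alpha}{\Delta}.$$

The momentum transfer is of order $\Delta/v$. Equation (1) misses this process because its intermediate electron has the bare dispersion.

#### 3. Conditions at finite temperature

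For $\gamma\ll\eta\ll\Delta$, Theorem 1 gives

$$\int\frac{d\omega}{2\pi}\frac{\eta^2A(\omega)}{(\omega-E_\pm)^2+\eta^2}=Z_\pm+O\Big(\frac\gamma\eta+\frac\eta\Delta\Big).$$

Hence $\gamma\ll\Delta$ is sufficient for two separate bands. Conversely, if $\xi_1\ll v\cos\alpha/\Delta$, then $|\Sigma|\ll\Delta$ at all frequencies and only one line is present on the scale $\Delta$. These conditions bracket the onset of the bands but do not locate it.

### B. Analytical results

#### 1. Exact form of the self-energy

I use a Mori projection [17], together with norms of the kind introduced by Kipnis and Varadhan [18]. Let $\eta={\rm Im}\,z>0$ and

$$\|F\|_\pm^2=(F,(B+\eta)^{\pm1}F).$$

The imaginary part of $M$ is $B+\eta$. For any orthogonal projector $\Pi$, the operator $R=\Pi(\Pi M\Pi)^{-1}\Pi$ therefore exists. If $\Phi=RF$, then

$$\|\Phi\|_+^2={\rm Im}\,(\Phi,F)\le\|\Phi\|_+\|F\|_- .$$

It follows that

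$$|(F',RF)|\le\|F'\|_-\|F\|_- .\tag{15}$$

Put $e_2=(0,N)$, $\phi=(0,b_2N)$ and $\phi'=(0,b_2^\dagger N)$. Since $N^2=1$,

$$Me_1=\omega_1e_1-\Delta e_2,\qquad Me_2=\omega_2e_2-\Delta e_1+\phi .$$

The same relations hold for $M^\dagger$, with $\bar\omega_j$ and $\phi'$.

First let $\Pi$ project off $e_1$. Block inversion gives $\Sigma=\Delta^2(e_2,Re_2)$. By Eq. (15),

$$|\Sigma|\le\frac{\Delta^2}{w}\int\frac{d\mu}{1-\lambda}=\frac{\Delta^2\xi_1}{w}.$$

From now on let $\Pi$ project off both $e_1$ and $e_2$. Block inversion gives the equality in Eq. (5), with

$$K=K_0-(\phi',R\phi),\qquad K_0=\int b_2\,d\mu=iw\int(1-\lambda)\,d\mu.\tag{16}$$

The term $\sin p$ drops out of $K_0$ by symmetry. By (S3),

$$\int(1-\lambda)\,d\mu\le3\theta\int\frac{d^2q}{(2\pi)^2}\frac{1-\cos q_x}{\hat q^2}=\frac{3\theta}4 .$$

Next, for $0<t<1$ and a bounded function $f\ge0$,

$$\int f(p)\sin^2p\,\frac{1+t\lambda}{1-t\lambda}\,d\mu=\int\frac{d^2q}{(2\pi)^2}f(q_y)\sin^2q_y\,S(\vec q)\sum_xt^{|x|}e^{iq_xx}.$$

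The last sum is a positive kernel of mean one. Use $\hat q^2\ge2-2\cos q_y$ and let $t\to1$. This gives

$$\int f(p)\frac{\sin^2p}{1-\lambda}\,d\mu\le3\theta\int\frac{dp}{2\pi}f(p)\cos^2\frac p2.\tag{17}$$

Since $|b_2|^2=B^2+u^2\sin^2p$, the choice $f=1$ yields

$$\|\phi\|_-^2=\|\phi'\|_-^2\le\frac{3\theta w}{4}+\frac{3\theta u^2}{2w}.\tag{18}$$

Equations (15), (16) and (18) give $|K|\le3\theta v^2/(2w)$. This proves Theorem 1.

#### 2. Passage to real frequencies

The next lemma is a lattice substitute for the relativistic spectrum condition. Axial and diagonal reflections have been combined before to control two-point functions [19]. Here the bound is needed for all states.

**Lemma 1.** *As operators, $\sin^2P\le12(1-L)$.*

*Proof.* The normal operator $W=Le^{iP}$ translates by $(1,1)$, and $W^\dagger$ translates by $(1,-1)$. Let $F$ depend on the spins in $0\le x\le r_0$, $|y|\le r_0$. The diagonal $x+y=r_0$ separates $\Theta F$ from $W^{r_0}F$.

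In the Hilbert space built on this diagonal, translation by $(1,1)$ is a positive contraction, by (S2). Translation by $(1,-1)$ is unitary. For any polynomials $f_1,f_2$, therefore,

$$|(F,W^{r_0}f_1(W)f_2(W^\dagger)F)|\le C_F\max_{0\le t\le1}|f_1(t)|\,\max_{|t|=1}|f_2(t)|,$$

with $C_F=\langle\frac12{\rm tr}F^\dagger F\rangle$.

Take $f_1=[t^l(1-t)]^j$ and $f_2=t^{r_0}f_1$, with integers $l,j\ge1$. Since $t^l(1-t)\le1/(el)$ on $[0,1]$,

$$\int\lambda^{2r_0}\big(\lambda^{2l}|1-\lambda e^{ip}|^2\big)^jd\mu_F\le C_F\Big(\frac2{el}\Big)^j,$$

where $\mu_F$ is the spectral measure of $F$. Let $j\to\infty$. Such $F$ are dense, and $|1-\lambda e^{ip}|\ge|\sin p|$. Hence $\lambda^{2l}\sin^2p\le2/(el)$ on the whole spectrum.

If $0<1-\lambda\le\frac14$, choose $l=\lfloor1/[4(1-\lambda)]\rfloor$. Then $\lambda^{2l}\ge\frac12$ and $l\ge1/[8(1-\lambda)]$, so $\sin^2p\le(32/e)(1-\lambda)$. If $\lambda=1$, let $l\to\infty$. If $1-\lambda>\frac14$, the claim is trivial. ∎

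Lemma 1 gives $b_j^\dagger b_j\le CB$, with $C=w+12u^2/w$. Suppose $M\Phi=F$. Then $(\Phi,B\Phi)\le\|\Phi\|\|F\|$. Without the $b_j$, the operator $M$ is normal with eigenvalues $z-E_\pm$. Setting $d=\min_\pm|z-E_\pm|$, we get

$$d\,\|\Phi\|\le\|F\|+\sqrt{C\|\Phi\|\|F\|},$$

and therefore

$$\|M^{-1}\|\le\frac2d+\frac C{d^2}.\tag{19}$$

Thus $G$ continues analytically through the real axis away from $E_\pm$. Its derivative there is bounded independently of $T$ and $\xi$.

#### 3. Spin-wave limit

Call a finite sum $f=\sum_rf_r\lambda^xe^{ipy}$, over $r=(x,y)$ with $x\ge0$, *neutral* if $\sum_rf_r=0$. Call a product $Y=(N_r-N_{r'})(N_s-N_{s'})$ of two differences at fixed sites *quadratic*.

**Lemma 2.** *Let $\theta\to0$.*

*(a) If $f$ is neutral, then $\theta^{-1}\int f\,d\mu\to\int f\,d\nu$.*

*(b) If $Y$ is quadratic and $\eta\ge\varepsilon\theta$ with fixed $\varepsilon>0$, then $Y'=Y-\langle\frac12{\rm tr}\,Y\rangle$ satisfies $\|Y'\|_-^2=o(\theta)$.*

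*Proof.* I combine (S3) with integration by parts, as Bricmont et al. did for plane rotators [20]. All quantities to be computed are rotation invariant, so we may condition on $\vec n_0=(0,0,1)$. Put $\pi_r^c=n_r^c/\sqrt\theta$ for $c=1,2$. By (S3), all moments of $\pi$ are bounded and $n_r^3\to1$. Pass to a subsequence along which $\pi$ converges with all its moments.

Let $F$ be a polynomial in $\pi$. Rotating one spin $s\ne0$ in the $(c,3)$ plane gives

$$\Big\langle n_s^3\frac{\partial F}{\partial\pi_s^c}\Big\rangle=\Big\langle F\sum_{r\sim s}(n_r^3\pi_s^c-n_s^3\pi_r^c)\Big\rangle .$$

In the limit, for finitely supported $\varphi$ with $\varphi_0=0$,

$$\sum_s\varphi_s\Big\langle\frac{\partial F}{\partial\pi_s^c}\Big\rangle=\Big\langle F\sum_e\nabla_e\varphi\,\nabla_e\pi^c\Big\rangle.\tag{20}$$

By (S3), the map $h\mapsto\sum_eh_e\nabla_e\pi^c$ is continuous from $\ell^2$ to mean square. Let $C(s,r)$ be the covariance of the lattice Gaussian free field pinned at the origin. Because the planar random walk is recurrent, $\nabla C(\cdot,r)$ is an $\ell^2$ limit of admissible $\nabla\varphi$.

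This gradient differs from a unit flow along a path from $0$ to $r$ by a divergence-free field. Such a field is an $\ell^2$ limit of sums of plaquette loops, which contribute nothing to $\sum_eh_e\nabla_e\pi^c$. Equation (20) therefore becomes

$$\langle F\pi_r^c\rangle=\sum_sC(s,r)\Big\langle\frac{\partial F}{\partial\pi_s^c}\Big\rangle .$$

This is Wick's recursion. Every subsequential limit thus consists of two independent free fields. In particular,

$$\frac{1-\langle\vec n_0\cdot\vec n_r\rangle}{\theta}\to2\int\frac{d^2q}{(2\pi)^2}\frac{1-\cos\vec q\cdot\vec r}{\hat q^2}=\int d\nu\,(1-\lambda^{|x|}e^{ipy}),\tag{21}$$

which proves (a).

For (b), let $Y_l=l^{-1}\sum_{j=0}^{l-1}L^jY'$. The difference $Y'-Y_l$ is $(1-L)$ times a fixed polynomial in $L$, applied to $Y'$. Since $\|Y'\|=O(\theta)$, we have $\|Y'-Y_l\|_-^2=O(\theta^2)$ at fixed $l$.

In the limit, $Y'/\theta$ is a centered quadratic form in free-field gradients. Their covariances tend to zero at large distance. Wick's theorem then gives $\limsup\theta^{-2}\|Y_l\|^2\le\delta_l$, where $\delta_l\to0$ as $l\to\infty$. Since $\|Y_l\|_-^2\le\|Y_l\|^2/\eta$,

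$$\limsup\theta^{-1}\|Y'\|_-^2\le\delta_l/\varepsilon .$$

Let $l\to\infty$. ∎

The lemma involves only spins at fixed separations. No long-range order has been assumed.

#### 4. Low-temperature self-energy

I first prove Eq. (7) for any real $\omega$, assuming $\eta\ge\varepsilon\theta$. The method is to solve $M\psi=\phi$ approximately and to bound the error by Eq. (15).

*An exact identity.* For any $\psi$, put ${\cal E}=M\psi-\phi$ and $c=(e_2,\psi)$. Applying $\Pi$ gives $\Pi\psi=(1-c)R\phi+R{\cal E}$. Taking the scalar product with $\phi'$ and using Eq. (16),

$$(1-c)K=K_0-(\phi',\psi)+(\phi',R{\cal E}).\tag{22}$$

*Trial vectors.* For neutral $f$ write $N(f)=\sum_rf_rN_r$. For a pair $f=(f_1,f_2)$ of neutral functions, define

$${\cal J}f=\big(N_0N(f_1),\,N(f_2)\big),\qquad\|{\cal J}f\|^2=\int|f|^2d\mu .$$

Translation by $r$ sends $N_0N(f_1)$ to $N_0N(f_1')+(N_r-N_0)N(f_1')$, where $f_1'$ is the translate of $f_1$. The second term is a sum of quadratic terms. Together with $N_0^2=1$, this gives

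$$M{\cal J}f\doteq{\cal J}(mf),\qquad L{\cal J}f\doteq{\cal J}(\lambda f),\qquad m=\begin{pmatrix}\omega_1+b_1&-\Delta\\-\Delta&\omega_2+b_2\end{pmatrix}.\tag{23}$$

Here $\doteq$ means equality up to finitely many quadratic terms in the first component. Also $\phi={\cal J}\beta$, with $\beta=(0,b_2)$.

For an integer $l$, write

$$\beta=(1-\lambda)\beta_l+\lambda^l\beta,\qquad\beta_l=(1+\lambda+\dots+\lambda^{l-1})\beta .$$

At $z=\omega$, on the support of $\nu$, the matrix $m$ has imaginary part $B$, which is positive for $p\ne0$. It is therefore invertible there, with $\|m^{-1}\|\le1/B$.

The functions $m\tilde f$, with $\tilde f$ neutral, are dense in $L^2(\nu)$. Indeed, let $g$ be orthogonal to all of them. Then the integrable function $(1-e^{-ip})m^\dagger g/\sinh\kappa_p$ has vanishing Fourier coefficients, so $g=0$.

Given $\delta>0$, we can thus choose $\tilde f$, independent of $\theta$, so that $\tilde g=m\tilde f-\beta_l$ obeys $\int|\tilde g|^2d\nu\le\delta$ at $z=\omega$. Take $f=(1-\lambda)\tilde f$ and $\psi={\cal J}f$. Equation (23) gives

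$${\cal E}\doteq(1-L){\cal J}\tilde g-L^l\phi.\tag{24}$$

*The error term.* There are three contributions to $(\phi',R{\cal E})$.

(i) Constants may be subtracted from the quadratic terms, because $Re_1=0$. By Lemma 2(b), what remains has $\|\cdot\|_-^2=o(\theta)$.

(ii) By Lemma 2(a),

$$\|(1-L){\cal J}\tilde g\|_-^2\le w^{-1}\|{\cal J}\tilde g\|^2\le\theta\delta/w+o(\theta).$$

(iii) Lemma 1 gives $\lambda^{2l}\le\exp(-l\sin^2p/6)$. Lemma 2(a) and Eq. (17) then imply

$$\limsup_{\theta\to0}\frac{\|L^l\phi\|_-^2}{\theta}\le w\int\lambda^{2l}(1-\lambda)\,d\nu+\frac{3u^2}{w}\int\frac{dp}{2\pi}e^{-l\sin^2p/6}.$$

The right-hand side tends to zero as $l\to\infty$.

By Eqs. (15) and (18), $\limsup|(\phi',R{\cal E})|/\theta$ is therefore arbitrarily small for large $l$ and small $\delta$.

*The main term.* Lemma 2(a) gives $c=O(\theta)$ and

$$\frac{K_0-(\phi',\psi)}{\theta}\to\int b_2(1-f_2)\,d\nu .$$

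On the support of $\nu$ we have $f=m^{-1}(\beta+g)$, with $g=(1-\lambda)\tilde g-\lambda^l\beta$. Setting $g=0$ gives exactly Eq. (6). The contribution of $g$ is at most

$$\Big(\int\frac{|b_2|^2}{B}d\nu\Big)^{1/2}\Big(\frac{2\delta}{w}+2\int\lambda^{2l}\frac{|b_2|^2}{B}d\nu\Big)^{1/2}.$$

These integrals converge because $|b_2|^2/B=O(|p|)$. The bound tends to zero as $\delta\to0$ and $l\to\infty$. Equation (22) now proves Eq. (7) for $\eta\ge\varepsilon\theta$.

*Removing the restriction on $\eta$.* Suppose $\omega\ne E_\pm$. We have $K=(\omega_2-DG)/(\omega_1G-1)$, and by Theorem 1 the denominator tends to $\Delta^2/D\ne0$. Equation (19) therefore gives

$$K(z)-K(z+i\varepsilon\theta)=O(\varepsilon\theta),$$

uniformly for ${\rm Im}\,z\ge0$ near $\omega$. Letting $\theta\to0$ and then $\varepsilon\to0$ completes the proof of Eq. (7).

#### 5. Evaluation in the continuum limit

Put $s=v|p|/a$. Uniformly in small $a$, the integrand of Eq. (6) is $O(s)$ at small $s$ and $\omega_2+O(1/s)$ at large $s$. Furthermore,

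$$\int_{p_0}^{\pi}\frac{dp}{\sinh\kappa_p}=\ln\frac{\sqrt8}{p_0}+o(1)\qquad(p_0\to0).$$

By dominated convergence we may use $d\nu=ds/(2\pi s)$ on each half-axis, with the cutoff $\Lambda=\sqrt8\,v/a$. For $p>0$ we have $b_1=ise^{i\alpha}$ and $b_2=ise^{-i\alpha}$. For $p<0$, the sign of $\alpha$ is reversed.

The half-axis $p>0$ contributes

$$\frac1{2\pi}\int_0^\Lambda ds\,\frac{\omega_2s-ie^{-i\alpha}D}{(s-i\zeta_1)(s-i\zeta_2)}=\frac1{2\pi}\sum_jc_j\,[\ln\Lambda-\ln(-i\zeta_j)]+o(1).$$

Here $\zeta_{1,2}$ are the roots of

$$\zeta^2-(\omega_2e^{i\alpha}+\omega_1e^{-i\alpha})\zeta+D=0,$$

so that $(\zeta_1-\zeta_2)^2=X^2+4\Delta^2$. The residues satisfy

$$c_1+c_2=\omega_2,\qquad c_1-c_2=\frac{\omega_2X+2\Delta^2e^{-i\alpha}}{\zeta_1-\zeta_2}.$$

Coinciding roots are covered by continuity. The other half-axis has the conjugate roots and residues. With $\sigma_j={\rm sgn}\,{\rm Re}\,\zeta_j$, the sum is

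$$I=\frac1\pi\Big[\omega_2\ln\Lambda-{\rm Re}\sum_jc_j\ln(\sigma_j\zeta_j)\Big]+\frac i2\sum_j\sigma_j\,{\rm Re}\,c_j.\tag{25}$$

It remains to find the signs. For real $s\ne0$, the imaginary part of $m$ is $s\cos\alpha$, so $\det m\ne0$. When $D\ne0$, no root can therefore cross the imaginary axis as $\alpha$ varies in $[0,\pi/2)$. At $\alpha=0$ the roots are $\omega-E_\pm$.

Outside the bands both signs equal ${\rm sgn}\,\omega_2$, and ${\rm Im}\,I=|\omega_2|/2$. Between the bands the signs are opposite, and ${\rm Im}\,I=\frac12{\rm Re}(c_1-c_2)$ with ${\rm Re}(\zeta_1-\zeta_2)>0$. This is Eq. (8).

At $D=0$ one root and its residue vanish. The other root has residue $\omega_2$, sign ${\rm sgn}\,\omega_2$, and squared modulus $(\epsilon_1-\epsilon_2)^2+4\Delta^2\cos^2\alpha$. This gives Eq. (9) and the value of Eq. (8) on the bands. Theorem 2 is proved.

#### 6. Tight-binding dispersion

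For Eq. (2), write the wave function as $e^{i\vec k\cdot\vec r}(\psi_1+e^{i\vec Q\cdot\vec r}\psi_2)$. Here $\psi_{1,2}$ are functions of the spin configuration as seen from $\vec r$. Use the ordinary scalar product $\langle\frac12{\rm tr}F^\dagger F'\rangle$.

Equation (4) then holds with $B=0$ and with the $b_j$ of Theorem 3, where $\vec q$ generates translations of the spins. Equations (22) and (23) are unchanged, with neutral trigonometric polynomials in $\vec q$. The first part of Eq. (21) identifies $\nu$.

At fixed $\eta>0$, both $\|R\|$ and $\|m^{-1}\|$ are at most $1/\eta$. Approximating $m^{-1}$ uniformly by trigonometric polynomials gives a neutral $f$ with $\int|mf-\beta|^2d\nu\le\delta$. For $\psi={\cal J}f$ we get $\|{\cal E}\|^2\le\theta\delta+o(\theta)$, since quadratic terms have norm $O(\theta)$. Also $\|\phi'\|^2=O(\theta)$. Equation (22) gives

$$\limsup_{\theta\to0}|K/\theta-I|=O(\sqrt\delta/\eta).$$

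Letting $\delta\to0$ proves Theorem 3.

## IV. Conclusions

For electrons coupled to classical Heisenberg spins, the shadow bands of Ref. [2] survive all vertex corrections. As $T/\rho_s\to0$ they become Lorentzians with the weights of the ordered state and the width (10). One-loop theory, normalized to the spin-wave spectrum, gives the correct width and the correct tails outside the bands.

Between the bands it fails. The exact weight there is given by Eqs. (8) and (11), and at the center of the pseudogap it exceeds the one-loop value by an exponentially large factor. The correlation length does not appear in any of these formulas.

The theorems concern static spins of fixed length. They do not address amplitude fluctuations or the quantum regime at $T=0$, and no rate is obtained for the remainder in Eq. (7). For a general band structure, including perfect nesting and Van Hove points, the expansion is proved only at finite energy resolution.

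*Experimental implications.* The residual weight comes from spin waves with $q\sim\Delta/v$. In a quantum magnet the results should therefore apply when the energy of these modes lies below $T$, and $T\ll\rho_s$. This is more restrictive than classical behavior at $q\sim1/\xi$. In that window, Eqs. (10) and (13) give a relation at the hot spot from which the stiffness has dropped out:

$$\frac{A(0)}{A_{\rm peak}}=4\cos\alpha\,\Big(\frac{\Gamma}{\Delta}\Big)^2 .$$

It can be tested by photoemission when other sources of broadening are small, or by simulations of electrons coupled to classical spins.
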